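# Consistency of the span rule for support vector machines in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The span rule of Vapnik and Chapelle predicts the leave-one-out margins of a support vector machine from a single fit. It was derived under the hypothesis that deleting an observation leaves the set of support vectors unchanged. We prove without this hypothesis that the rule is consistent in high dimensions, for hard and soft margins and with an unpenalized intercept. On an explicit event that excludes degenerate fits, it recovers almost all leave-one-out margins, the distribution of the test margin and the test error. The labels may depend on the covariates in an arbitrary way. The assumptions hold for log-concave covariates with the linear, polynomial and Gaussian kernels. An example with sparse covariates shows that the rule is not consistent for every distribution.

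*Keywords:* support vector machines, span rule, approximate leave-one-out, non-differentiable loss.

## 1. Introduction

Consider iid observations $(x_i,y_i)_{i\le n}$ with $y_i\in\{-1,1\}$, and a kernel $k(x,x')=\langle\phi(x),\phi(x')\rangle_H$, where $H$ is a separable Hilbert space. For $\theta=(w,b)\in H\times\mathbb R$, let $f_\theta(x)=\langle w,\phi(x)\rangle_H+b$. The support vector machine (SVM) is the function $\hat f=f_{\hat\theta}$, where $\hat\theta=(\hat w,\hat b)$ minimizes

$$
L(\theta)=\tfrac12\|w\|^2+C\sum_{i=1}^n\big(1-y_if_\theta(x_i)\big)_+ . \tag{1.1}
$$

The value $C=\infty$ gives the hard margin SVM. The dual coefficients $\alpha_i\in[0,C]$ satisfy $\hat w=\sum_i\alpha_iy_i\phi(x_i)$ and $\sum_i\alpha_iy_i=0$. If the primal or dual solution is not unique, one is selected by a measurable rule that treats the observations symmetrically.

Our goal is to estimate the test error

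$$
\mathrm{Err}=\mathbb P\big(y\hat f(x)\le0\mid\text{data}\big),
$$

where $(x,y)$ is a new observation. The training margins $m_i=y_i\hat f(x_i)$ are too optimistic for this purpose. Cross-validation uses instead the margins $m_i^{\rm loo}=y_i\hat f^{(i)}(x_i)$, where $\hat f^{(i)}$ is trained without observation $i$. This requires a new fit for each support vector.

Vapnik and Chapelle [20] proposed a shortcut, and Opper and Winther [17] obtained a related formula by a linear response argument. Let $F=\{j:0<\alpha_j<C\}$ be the set of free support vectors. The *span* $S_i$ is the distance from $\phi(x_i)$ to the affine hull of $\{\phi(x_j):j\in F\setminus\{i\}\}$. The *span rule*, in the form used in [6], is

$$
\tilde m_i=m_i-\alpha_iS_i^2,\qquad \widehat{\mathrm{Err}}=\frac1n\#\{i:\tilde m_i\le0\}. \tag{1.2}
$$

If deleting observation $i$ changes the status of no other observation (free, $\alpha_j=0$ or $\alpha_j=C$), then $\tilde m_i=m_i^{\rm loo}$. The rule is accurate in experiments and is a standard tool for tuning kernels [20, 6]. Its later extensions rest on the same hypothesis [19]. There is no reason for the hypothesis to hold when the number of support vectors is of order $n$, because many observations are then close to changing status. The classical single-fit results that avoid it, such as [9, 10], are only upper bounds on the leave-one-out error.

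The span rule is an instance of approximate leave-one-out cross-validation (ALO). Rad and Maleki [18] proved that ALO is accurate in high dimensions for smooth losses and penalties. Wang et al. [21] derived ALO formulae for non-smooth problems, including the hinge loss, and tested them numerically. Guarantees have since been obtained for the elastic net [2], for general convex penalties [4] and for blockwise non-smooth penalties [14]. These guarantees concern a non-smooth *penalty*. For instance, [4] requires a loss with a Lipschitz derivative, as does the error estimate of [3]. The hinge loss has no such derivative, and the hard margin loss is not even finite.

A different line of work computes the limit of $\mathrm{Err}$ in Gaussian models [11, 16]. These limits depend on the unknown parameters of the model. To our knowledge, the consistency of (1.2) with a number of support vectors of order $n$ was open, even for the linear kernel and Gaussian covariates.

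**Contributions.** We prove that $\tilde m_i-m_i^{\rm loo}\to0$ for all but a vanishing fraction of the observations, and that $\widehat{\mathrm{Err}}-\mathrm{Err}\to0$. Both statements hold on an event $\Omega$ that excludes degenerate fits. No model is assumed for the labels. The coordinates of $x$ may be dependent, and $H$ may be infinite dimensional. For the linear hard margin SVM with isotropic log-concave covariates, noisy labels and dimension proportional to $n$, we reduce $\Omega$ to the condition that the margin is bounded away from zero.

The main difficulty is that $S_i$ is computed by an exact projection, which is sensitive to the small eigenvalues of the Gram matrix of the free support vectors. We make no assumption on these eigenvalues. We show that if many of them were small, then many leave-one-out margins would be close to 1. This is impossible, because a leave-one-out margin is the value of a classifier at an independent point.

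Several of our tools are known. Comparing solutions by subtracting their optimality conditions is a standard device, used for smooth losses in [8] and [3, Section 4]. The idea of controlling ALO through the number of changes in an active set is from [2]. We also use Mendelson's small-ball method [15], and a stability argument in the spirit of [7].

**Organization.** Section 2 states the main result, gives examples and a counterexample, and proves the result from two ingredients. Section 3 treats separable data. Sections 4 and 5 prove the two ingredients. The supplement verifies the assumptions for the standard kernels.

**Notation.** The kernel, the constant $C$ and the law of $(x,y)$ may depend on $n$, and limits are taken as $n\to\infty$. We write $\|\cdot\|$ for the norm of $H$ or of $\mathbb R^d$, and $\|f\|_2^2=\mathbb E[f(x)^2]$ with expectation over the new point $x$ only. The variance $\operatorname{Var}_x$ is understood in the same way. The indicator of an event is $I\{\cdot\}$, the cardinality of a set $A$ is $\#A$, and $A\setminus j$ stands for $A\setminus\{j\}$.

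## 2. Main result

### 2.1. Assumptions

**Assumption 2.1 (Kernel).** We have $C\in[1,\infty]$, and $\mathbb E[k(x,x)^2]\le K^2$ for a constant $K\ge1$.

The pairs $(k,C)$ and $(Ck,1)$ give the same classifier, so $C\ge1$ is only a normalization. The next assumption uses the Hilbert norm

$$
|\theta|^2=\|w\|^2+n\|f_\theta\|_2^2 .
$$

**Assumption 2.2 (Distribution of the covariates).**

1. For every $t>0$, $\ \sup_{|\theta|\le1}n\,\mathbb P(|f_\theta(x)|>t)\to0$.
2. For all $M,\rho>0$ there is $r>0$ such that, for $n$ large enough, $\mathbb P(|f_\theta(x)|\le r\|f_\theta\|_2)\le\rho$ for all $\theta\ne0$ with $\|w\|^2\le Mn\|f_\theta\|_2^2$.
3. Unless $C=\infty$, $\ \sup_T\operatorname{Var}T(\phi(x))\to0$, where the supremum is over 1-Lipschitz functions $T:H\to\mathbb R$.

By Chebyshev's inequality the supremum in (1) is at most $t^{-2}$. Condition (1) improves this bound from $O(1)$ to $o(1)$, and it excludes features carried by a bounded number of observations. Condition (2) is a small-ball property. Condition (3) is used only for observations whose coefficient $\alpha_i$ is close to $C$.

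### 2.2. Non-degenerate fits

Call an index $j$ *$r$-free* if $r\le\alpha_j\le C-r$. For a constant $c\in(0,1/2]$, let

$$
\Omega=\Big\{L(\hat\theta)\le n/c,\quad \operatorname{Var}_x\hat f(x)\ge c,\quad \#\{j:j\text{ is }c\text{-free}\}\ge cn\Big\}. \tag{2.1}
$$

The first condition always holds if $C\le1/c$, and for $C=\infty$ it is a lower bound on the margin. The second excludes almost constant classifiers. The third says that a positive fraction of the observations are free support vectors. The first and third conditions can be read off the fit, and the second can be checked on unlabeled data.

### 2.3. Main result

**Theorem 2.3.** *Let Assumptions 2.1 and 2.2 hold and fix $c\in(0,1/2]$. The following limits hold in probability.*

1. *For every $t>0$,*
$$
I\{\Omega\}\ \frac1n\#\{i:|\tilde m_i-m_i^{\rm loo}|>t\}\to0 .
$$
2. *For every $v\in\mathbb R$,*
$$
I\{\Omega\}\ \Big|\frac1n\#\{i:\tilde m_i\le v\}-\mathbb P\big(y\hat f(x)\le v\mid\mathrm{data}\big)\Big|\to0 .
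$$

*In particular, $I\{\Omega\}\,|\widehat{\mathrm{Err}}-\mathrm{Err}|\to0$.*

Consequently, among a fixed number of pairs $(k,C)$ that satisfy the assumptions and have non-degenerate fits, minimizing $\widehat{\mathrm{Err}}$ attains the smallest test error up to $o_{\mathbb P}(1)$.

The theorem gives no rate of convergence. Section 3 bounds the probability of $\Omega$ for separable data and large $C$. For other values of $C$, the event $\Omega$ has to be checked on the fit.

### 2.4. Examples of kernels

**Proposition 2.4.** *Let $x$ be a centered log-concave vector in $\mathbb R^d$ whose covariance has bounded operator norm, and let $d\to\infty$. Assumption 2.2 and the moment bound in Assumption 2.1 hold for the following kernels.*

1. *$k(x,x')=(k_0+x^\top x'/d)^D$, for fixed $k_0\ge0$ and a fixed integer $D\ge1$.*
2. *$k(x,x')=\exp(-\gamma\|x-x'\|^2/d)$, for fixed $\gamma>0$, provided that $n\le d^q$ for a fixed $q$.*

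The proof is in the supplement. The first case includes the linear kernel and requires no relation between $n$ and $d$.

### 2.5. When does the span rule fail?

Assumption 2.2 cannot be dropped.

**Proposition 2.5.** *Let $x=re_J\in\mathbb R^n$, where $J$ is uniform on $\{1,\dots,n\}$ and $r$ is independent and uniform on $[1,2]$. Let $y=-1$ if $J$ is a multiple of 3, and $y=1$ otherwise. Take $k(x,x')=x^\top x'$ and $C=\infty$. Then $\mathbb P(\Omega)\to1$ for small $c$, but in probability*

$$
\widehat{\mathrm{Err}}\to\frac{1-e^{-1}}3,\qquad \mathrm{Err}\to\frac{e^{-1}}3 .
$$

*Proof.* Call a coordinate $l$ occupied if it occurs in the sample. Let $y_l$ be its label and $r_l$ the smallest value of $r$ observed on it. For a given $b\in(-1,1)$, the optimal weights are $w_l=(y_l-b)/r_l$ on occupied coordinates and zero elsewhere. Optimizing in $b$ gives

$$
\hat b=\sum_l y_lr_l^{-2}\Big/\sum_l r_l^{-2},
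$$

with sums over the occupied coordinates. By the bounded differences inequality, $\hat b\to1/3$ and a fraction $1-e^{-1}+o_{\mathbb P}(1)$ of the coordinates of each label are occupied.

Each occupied coordinate carries one support vector, with $\alpha_i=(1-y_l\hat b)/r_l^2$. The support vectors are orthogonal, so

$$
S_i^2=r_l^2+\Big(\sum_{l'\ne l}r_{l'}^{-2}\Big)^{-1}.
$$

Hence $\tilde m_i=y_l\hat b+O_{\mathbb P}(1/n)$, uniformly over the support vectors. All other observations have $\tilde m_i\ge1$. This gives the first limit.

A test point has margin $y\hat b$ on an unoccupied coordinate, and margin at least $(1+y\hat b)/2>0$ on an occupied one. This gives the second limit. The three conditions in (2.1) follow from the same formulae. ∎

### 2.6. Proof ingredients and a bound on small eigenvalues

From now on, probabilistic statements are understood on $\Omega$. Thus $X=o_{\mathbb P}(1)$ means that $I\{\Omega\}X\to0$ in probability, and similarly for $O_{\mathbb P}$. An event $E$ holds *with high probability* (w.h.p.) if $\mathbb P(\Omega\setminus E)\to0$. Since $\Omega$ is invariant under permutations, a symmetrically defined property that holds w.h.p. for one index holds for all but $o_{\mathbb P}(n)$ indices.

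**Optimality conditions.** Let $\Theta$ be $H\times\mathbb R$ with the inner product $\langle\cdot,\cdot\rangle$ associated with $|\cdot|$. Define $z_j\in\Theta$ and an operator $0\preceq Q\preceq I$ by

$$
\langle z_j,\theta\rangle=y_jf_\theta(x_j),\qquad \langle\theta,Q\theta\rangle=\|\theta\|_Q^2=\|w\|^2 .
$$

With $\mu=\mathbb E\phi(x)$,

$$
f_\theta(x)=\langle w,\phi(x)-\mu\rangle_H+\mathbb Ef_\theta(x),\qquad |\mathbb Ef_\theta(x)|\le n^{-1/2}|\theta| . \tag{2.2}
$$

Therefore $\mathbb E|z_j|^2\le2K+2$. Writing $u_j=m_j-1$, the optimality conditions for (1.1) are

$$
Q\hat\theta=\sum_j\alpha_jz_j,\qquad u_j>0\Rightarrow\alpha_j=0,\qquad u_j<0\Rightarrow\alpha_j=C. \tag{2.3}
$$

By duality, $\sum_j\alpha_j=L(\hat\theta)+\|\hat w\|^2/2\le2n/c$ on $\Omega$. Exchangeability then gives $\alpha_j=O_{\mathbb P}(1)$ for each fixed $j$.

Let $\mathcal D'$ be the sample without observation 1. Let $\theta'$ be its fit, with dual coefficients $\alpha_j'$, and put $u_j'=\langle z_j,\theta'\rangle-1$ for all $j\ge1$. The same argument gives $\alpha'_2=O_{\mathbb P}(1)$. Set

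$$
z=z_1,\qquad a=\alpha_1,\qquad \delta=\hat\theta-\theta' .
$$

Then $m_1-m_1^{\rm loo}=\langle z,\delta\rangle$, and subtracting the two versions of (2.3) gives

$$
Q\delta=az+\sum_{j\ge2}(\alpha_j-\alpha_j')z_j . \tag{2.4}
$$

If every index of $A\subset\{2,\dots,n\}$ is $r$-free for at least one of the two fits, then

$$
\|\delta\|_Q^2+r\sum_{j\in A}|\langle z_j,\delta\rangle|\le a\langle z,\delta\rangle . \tag{2.5}
$$

This is a special case of (4.1) below. The first ingredient is the following lemma, proved in Section 4.

**Lemma 2.6 (Stability).**

1. *There is a constant $\kappa>0$ such that w.h.p., for all $\theta$ and all sets $A$ with $\#A\ge cn/2$,*
$$
\kappa|\theta|\le\|\theta\|_Q+n^{-1/2}\sum_{j\in A}|\langle z_j,\theta\rangle| .
$$
2. *For a fixed finite set $\mathcal I$ of indices, the fit $\theta^*$ without these observations satisfies $|\hat\theta-\theta^*|=O_{\mathbb P}(1)$.*
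3. *If $r_n\to0$, then $|u_1'|>r_n$ w.h.p.*
4. *If $r_n\to0$, then only $o_{\mathbb P}(n)$ indices have $|u_j|\le r_n$ without being $r_n$-free. The same holds for the fit $\theta'$.*

In particular, the right-hand side of (2.5) is $O_{\mathbb P}(1)$.

**Spans as quadratic forms.** For $\eta\ge0$, a set $A$ of indices and $v\in\Theta$, let

$$
s_\eta(A;v)=\sup_{\theta}\Big\{2\langle v,\theta\rangle-\|\theta\|_Q^2-\eta^{-1}\sum_{j\in A}\langle z_j,\theta\rangle^2\Big\}. \tag{2.6}
$$

For $\eta=0$, the last term is replaced by the constraints $\langle z_j,\theta\rangle=0$ for $j\in A$. The quantity $s_\eta(A;v)$ is nonincreasing in $A$. Eliminating $b$ from the constraints shows that

$$
S_i^2=s_0(F\setminus i;z_i).
$$

Put $\Lambda=2/\kappa^2$, and call $A$ *regular* if $Q+\sum_{j\in A}z_j\otimes z_j\succeq\Lambda^{-1}I$. By Lemma 2.6(1), w.h.p. all sets of size at least $cn/2$ are regular. For regular $A$ and $0<\eta\le1$, let

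$$
R_{A,\eta}=\Big(Q+\eta^{-1}\sum_{j\in A}z_j\otimes z_j\Big)^{-1},\qquad R_{A,0}=\lim_{\eta\downarrow0}R_{A,\eta}.
$$

For other sets we put $R_{A,\eta}=0$. These operators have norm at most $\Lambda$. For regular $A$, the supremum in (2.6) is attained at $R_{A,\eta}v$ and equals $\langle v,R_{A,\eta}v\rangle$. In particular,

$$
\theta=R_{A,0}v\quad\Rightarrow\quad \langle z_j,\theta\rangle=0\ \ (j\in A),\qquad \langle v,\theta\rangle=\|\theta\|_Q^2=s_0(A;v). \tag{2.7}
$$

If $A\subset B$ are regular, then $R_{A,\eta}-R_{B,\eta}$ is positive semi-definite of rank at most $\#(B\setminus A)$. Hence

$$
\operatorname{tr}(R_{A,\eta}-R_{B,\eta})\le\Lambda\,\#(B\setminus A). \tag{2.8}
$$

**Independence.** The vector $z$ is independent of $\mathcal D'$, and $\mathbb E\langle z,\theta\rangle^2\le|\theta|^2/n$. So for a $\mathcal D'$-measurable operator $\Delta\succeq0$,

$$
\operatorname{tr}\Delta=o_{\mathbb P}(n)\quad\Rightarrow\quad\langle z,\Delta z\rangle=o_{\mathbb P}(1). \tag{2.9}
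$$

By Assumption 2.2(1), we can fix a sequence $\varepsilon=\varepsilon_n\to0$ with $\varepsilon\ge n^{-1/4}$ such that

$$
\sup_{|\theta|\le1}n\,\mathbb P(|f_\theta(x)|>\varepsilon^4)\to0 .
$$

Let $R$ be a self-adjoint $\mathcal D'$-measurable operator of norm at most $\Lambda$. A union bound conditionally on $\mathcal D'$ gives, w.h.p.,

$$
|\langle z_j,Rz\rangle|\le\Lambda\varepsilon^4|z_j|\qquad\text{for all }j\ge2. \tag{2.10}
$$

**Inner and outer sets.** Define the $\mathcal D'$-measurable sets

$$
G=\{j\ge2:\ \varepsilon\le\alpha_j'\le C-\varepsilon,\ |z_j|\le1/\varepsilon\},\qquad
M_r'=\{j\ge2:\ |u_j'|\le r\ \text{ or }\ |z_j|>1/r\}.
$$

Then $G\subset M_r'$. If $\varepsilon\le r\to0$, Lemma 2.6(4) and Markov's inequality give

$$
\#(M_r'\setminus G)=o_{\mathbb P}(n). \tag{2.11}
$$

By (2.5), all but $O_{\mathbb P}(1/\varepsilon)$ of the $c$-free indices of $\hat\theta$ belong to $M'_\varepsilon$. Thus $\#G\ge cn-o_{\mathbb P}(n)$.

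Now let $A\subset\{2,\dots,n\}$ be $\mathcal D'$-measurable with $\#(A\triangle G)=o_{\mathbb P}(n)$. Comparing both $A$ and $G$ with $A\cap G$, we obtain from (2.8) and (2.9) that

$$
s_\eta(A;z)=s_\eta(G;z)+o_{\mathbb P}(1),\qquad\eta\in\{0,\varepsilon\}. \tag{2.12}
$$

Our approximation to $\delta$ is $\bar\delta=aR_{G,\varepsilon}z$. Put $s=s_\varepsilon(G;z)$. Let $\lambda_j=\langle z_j,\bar\delta\rangle/\varepsilon$ for $j\in G$, and $\lambda_j=0$ otherwise. By the definition of $R_{G,\varepsilon}$ and by (2.10), w.h.p.

$$
az=Q\bar\delta+\sum_{j\in G}\lambda_jz_j,\qquad
a^2s=\|\bar\delta\|_Q^2+\varepsilon\sum_{j\in G}\lambda_j^2,\qquad
\max_j|\lambda_j|\le a\Lambda\varepsilon^2\le\frac\varepsilon2 . \tag{2.13}
$$

The second ingredient says that the regularization $\varepsilon$ can be removed. It is proved in Section 5.

**Proposition 2.7 (Small eigenvalues).** $\operatorname{tr}(R_{G,\varepsilon}-R_{G,0})=o_{\mathbb P}(n)$.

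Together with (2.9) and (2.12), this shows that for every set $A$ as in (2.12),

$$
s_0(A;z)=s+o_{\mathbb P}(1). \tag{2.14}
$$

### 2.7. Proof of the main result

*Proof of Theorem 2.3(1).* By exchangeability, it is enough to prove that

$$
\langle z,\delta\rangle=as+o_{\mathbb P}(1)\qquad\text{and}\qquad S_1^2=s+o_{\mathbb P}(1).
$$

**Step 1: linearization.** Let $L'$ be the objective (1.1) for the sample $\mathcal D'$, and let $B(\theta)=L'(\theta'+\theta)-L'(\theta')$. By (2.3), $\delta$ minimizes $B(\theta)-a\langle z,\theta\rangle$. The optimality conditions for $\theta'$ give

$$
B(\theta)=\tfrac12\|\theta\|_Q^2+\sum_{j\ge2}d_j(\langle z_j,\theta\rangle),\qquad
d_j(v)=C(-u_j'-v)_+-C(-u_j')_++\alpha_j'v,
$$

with the convention $\infty\cdot0=0$. Each $d_j$ is nonnegative and vanishes on $[-|u_j'|,|u_j'|]$. For $j\in G$ we have $d_j(v)\ge\varepsilon|v|$.

Consider $\delta_0=aR_{M_\varepsilon',0}z$. For $j\in M_\varepsilon'$ we have $\langle z_j,\delta_0\rangle=0$. For the other $j\ge2$, (2.10) gives

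$$
|\langle z_j,\delta_0\rangle|\le a\Lambda\varepsilon^3\le\varepsilon<|u_j'|\qquad\text{w.h.p.}
$$

All the terms $d_j$ therefore vanish at $\delta_0$, and by (2.7),

$$
B(\delta)-a\langle z,\delta\rangle\le B(\delta_0)-a\langle z,\delta_0\rangle=-\tfrac12a^2s_0(M_\varepsilon';z).
$$

In the other direction, (2.13) yields

$$
B(\delta)-a\langle z,\delta\rangle\ge\tfrac12\|\delta-\bar\delta\|_Q^2-\tfrac12\|\bar\delta\|_Q^2+\frac\varepsilon2\sum_{j\in G}|\langle z_j,\delta\rangle| .
$$

Combining the two bounds with (2.13) and (2.14),

$$
\|\delta-\bar\delta\|_Q^2+\varepsilon\sum_{j\in G}|\langle z_j,\delta\rangle|+\varepsilon\sum_{j\in G}\lambda_j^2\le a^2\big(s-s_0(M_\varepsilon';z)\big)=o_{\mathbb P}(1).
$$

Apply Lemma 2.6(1) to $\delta-\bar\delta$ with $A=G$. Since $\langle z_j,\bar\delta\rangle=\varepsilon\lambda_j$ on $G$ and $\varepsilon\sqrt n\to\infty$, we get $|\delta-\bar\delta|=o_{\mathbb P}(1)$. Hence

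$$
\langle z,\delta\rangle=as+o_{\mathbb P}(1). \tag{2.15}
$$

**Step 2: lower bound on the span.** Let $\omega=|\delta-\bar\delta|+a\Lambda\varepsilon^4$, so that $\omega=o_{\mathbb P}(1)$. Choose a deterministic sequence $t\to0$ with $t\ge\varepsilon$ and $\omega=o_{\mathbb P}(t^2)$. By (2.10), w.h.p.

$$
|u_j-u_j'|\le\omega|z_j|\le t\qquad\text{for all }j\ge2\text{ with }|z_j|\le1/t. \tag{2.16}
$$

If $j\ge2$ and $j\notin M_t'$, then $u_j$ and $u_j'$ are nonzero and have the same sign. Thus $\alpha_j=\alpha_j'$ and $j\notin F$. It follows that $F\setminus1\subset M_t'$, and by (2.14),

$$
S_1^2\ge s_0(M_t';z)=s+o_{\mathbb P}(1).
$$

**Step 3: few spans on the margin are small.** Define the outer set of the full fit by

$$
M_r=\{j\ge1:\ |u_j|\le r\ \text{ or }\ |z_j|>1/r\}.
$$

By (2.16), $M_t'\subset M_{2t}\setminus1\subset M_{4t}'$. So (2.14) gives $s_0(M_{2t}\setminus1;z)\ge s-o_{\mathbb P}(1)$.

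On the event $\{|u_1|\le2t,\ s_0(M_{2t}\setminus1;z)\le t\}$, we therefore have $s=o_{\mathbb P}(1)$. By (2.15), $u_1'=u_1-\langle z,\delta\rangle=o_{\mathbb P}(1)$ on this event. Lemma 2.6(3) shows that its probability vanishes. By exchangeability,

$$
\#\{j:\ |u_j|\le2t,\ s_0(M_{2t}\setminus j;z_j)\le t\}=o_{\mathbb P}(n). \tag{2.17}
$$

**Step 4: upper bound on the span.** Consider the $\mathcal D'$-measurable set

$$
G^*=\{j\in G:\ t\le\alpha_j'\le C-t,\ \ |z_j|\le1/t,\ \ s_0(M_t'\setminus j;z_j)>t\}.
$$

Only $o_{\mathbb P}(n)$ indices of $G$ violate one of the first two conditions, by Lemma 2.6(4) and Markov's inequality. An index of $G$ that violates only the third is counted in (2.17), by (2.16) and the inclusion $M_t'\subset M_{2t}$. Thus $\#(G\setminus G^*)=o_{\mathbb P}(n)$.

By (2.4), (2.13) and Step 2,

$$
Q(\delta-\bar\delta)=\sum_{l\in M_t'}(\alpha_l-\alpha_l'+\lambda_l)z_l .
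$$

Fix $j\in G^*$ and take the inner product with $R_{M_t'\setminus j,0}\,z_j$. By (2.7), only the term $l=j$ remains. The Cauchy–Schwarz inequality then gives

$$
|\alpha_j-\alpha_j'+\lambda_j|\le\frac{\|\delta-\bar\delta\|_Q}{s_0(M_t'\setminus j;z_j)^{1/2}}\le\frac{\omega}{\sqrt t}.
$$

Since $|\lambda_j|\le t/2$, w.h.p. $|\alpha_j-\alpha_j'|<t$ for all $j\in G^*$. Hence $G^*\subset F\setminus1$, and by (2.14),

$$
S_1^2\le s_0(G^*;z)=s+o_{\mathbb P}(1).\qquad∎
$$

*Proof of Theorem 2.3(2).* Let $\psi$ be a Lipschitz function with values in $[0,1]$, and put

$$
\xi_i=\psi(m_i^{\rm loo})-\mathbb E[\psi(y\hat f(x))\mid\text{data}].
$$

For fixed $N$, exchangeability and Jensen's inequality give

$$
\mathbb E\Big[I\{\Omega\}\Big|\frac1n\sum_{i\le n}\xi_i\Big|\Big]\le\mathbb E\Big[I\{\Omega\}\Big|\frac1N\sum_{i\le N}\xi_i\Big|\Big]. \tag{2.18}
$$

Let $f^*$ be the fit without the first $N$ observations. By Lemma 2.6(2), both $\|\hat f-f^*\|_2$ and $\|\hat f^{(i)}-f^*\|_2$ are $O_{\mathbb P}(n^{-1/2})$ for $i\le N$. The function $\hat f^{(i)}-f^*$ is independent of $x_i$. Therefore

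$$
\xi_i=\psi(y_if^*(x_i))-\mathbb E[\psi(yf^*(x))\mid f^*]+o_{\mathbb P}(1).
$$

Given $f^*$, the leading terms for $i\le N$ are independent, centered and bounded by 1. So the upper limit of (2.18) is at most $N^{-1/2}$, and hence is zero. By part (1), we may replace $m_i^{\rm loo}$ with $\tilde m_i$.

Finally, bound the indicator of $(-\infty,v]$ above and below by Lipschitz functions that agree outside $[v-r,v+r]$. On $\Omega$, the functions $\hat f\pm v$ have $\|\hat f\pm v\|_2^2\ge c$ and $\|\hat w\|^2\le2n/c$. By Assumption 2.2(2), $\mathbb P(|y\hat f(x)-v|\le r\mid\text{data})$ is arbitrarily small when $r$ is small and $n$ is large. ∎

## 3. Separable data

When the labels are noisy and $C$ is large, the third condition in (2.1) follows from the first.

**Proposition 3.1.** *Let Assumption 2.1 hold, and suppose that $p_0\le\mathbb P(y=1\mid x)\le1-p_0$ for a constant $p_0>0$. There is $c_1=c_1(p_0,K)>0$ such that, with probability tending to one, if $L(\hat\theta)<\infty$ then at least $c_1n-4L(\hat\theta)/C$ indices are $c_1$-free.*

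*Proof.* Let $h$ be the binary entropy in nats. Choose $\rho\in(0,1/10)$ with $3h(3\rho)<-\log(1-p_0)$, and set $c_1=\rho^{3/2}/(4K)$. Condition on the covariates. With probability tending to one, their Gram matrix $\mathbf K$ has trace at most $2Kn$.

For a set $A$ of indices, let $V_A\subset\mathbb R^n$ be spanned by the constant vector, the $\lfloor\rho n\rfloor$ leading eigenvectors of $\mathbf K$, and the columns of $\mathbf K$ indexed by $A$. The other eigenvalues of $\mathbf K$ are at most $2K/\rho$.

Suppose that $A=\{j:\alpha_j\ge c_1\}$ has at most $\rho n$ elements. The vector $(\hat f(x_j))_j=\mathbf K(\alpha_jy_j)_j+\hat b\mathbf 1$ is within distance

$$
(2K/\rho)\,c_1\sqrt n=\sqrt{\rho n}/2
$$

of $V_A$. Moreover $m_j\ge1$ for $j\notin A$. So the label vector agrees with the signs of a vector of $V_A$, except at $2\rho n$ indices or fewer.

For large $n$ we have $\dim V_A\le3\rho n$, so by Sauer's lemma $V_A$ has at most $e^{nh(3\rho)}$ sign patterns. Counting also the choices of $A$ and of the exceptional indices, there are at most $e^{3nh(3\rho)}$ such label vectors. Each has conditional probability at most $(1-p_0)^n$. Hence $\#A>\rho n\ge c_1n$ with probability tending to one.

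Since $\sum_j\alpha_j\le2L(\hat\theta)$, at most $4L(\hat\theta)/C$ indices have $\alpha_j>C-c_1$. ∎

**Corollary 3.2.** *Let $x$ be isotropic and log-concave in $\mathbb R^d$, let $k(x,x')=x^\top x'/d$, and let $n/d\to\gamma\in(0,\infty)$. Assume that the labels are as in Proposition 3.1. Fix $g>0$, and let $\Omega_g$ be the event that some affine hyperplane separates the two classes and has distance at least $g$ from every $x_i$. There is a constant $C_0$ such that for every $C\in[C_0,\infty]$, Theorem 2.3 holds with $\Omega$ replaced by $\Omega_g$.*

*Proof.* By Proposition 2.4, it suffices to show that $\mathbb P(\Omega_g\setminus\Omega)\to0$ for small $c$. On $\Omega_g$ we have $L(\hat\theta)\le d/(2g^2)=O(n)$ for every $C$. This is the first condition in (2.1). Proposition 3.1 then gives the third when $C_0$ is large.

For the second condition, $\operatorname{Var}_x\hat f(x)=\|\hat w\|^2/d$. With probability tending to one, every constant function has total hinge loss at least $p_0n$. The total hinge loss of $\hat f$ is at most $L(\hat\theta)/C\le p_0n/2$. Thus, if $X$ is the matrix with rows $x_i^\top$,

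$$
\frac{p_0n}2\le\sum_i|\hat f(x_i)-\hat b|\le\sqrt{n/d}\;\|X\|_{\rm op}\|\hat w\| .
$$

By [1], $\|X\|_{\rm op}$ is at most an absolute constant times $\sqrt n+\sqrt d$, with probability tending to one. So $\|\hat w\|^2/d$ is bounded away from zero. ∎

The event $\Omega_g$ describes the usual separable phase. For Gaussian covariates and $\gamma<1$, it has probability tending to one for small $g$, because the smallest singular value of $X$ is of order $\sqrt d$. For Gaussian single-index models, the margin has a positive limit whenever $\gamma$ is below the separability threshold computed in [16].

## 4. Stability of the support vector machine

This section proves Lemma 2.6.

### 4.1. Coercivity

*Proof of Lemma 2.6(1).* For $\kappa\le1/2$, let $\mathcal T=\{\theta:|\theta|=1,\ \|w\|\le\kappa\}$. By homogeneity, it suffices to prove the inequality on $\mathcal T$.

On this set, $n\|f_\theta\|_2^2\ge3/4$. Let $r$ be given by Assumption 2.2(2) with $M=1$ and $\rho=c/8$. Put $\chi(v)=\min(1,2\sqrt n|v|/r)$. Then $\mathbb E\chi(f_\theta(x))\ge1-c/8$ on $\mathcal T$.

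If $\sigma_j$ are independent random signs, (2.2) gives

$$
\mathbb E\sup_{\mathcal T}\Big|\sum_j\sigma_jf_\theta(x_j)\Big|\le\kappa\sqrt{nK}+1 .
$$

By symmetrization and the contraction inequality [13, Theorem 4.12],

$$
\mathbb E\sup_{\mathcal T}\Big|\frac1n\sum_j\chi(f_\theta(x_j))-\mathbb E\chi(f_\theta(x))\Big|\le\frac8r\big(\kappa\sqrt K+n^{-1/2}\big).
$$

Choose $\kappa$ so that $8\kappa\sqrt K/r\le c/16$. By the bounded differences inequality, the supremum is at most $c/8$ with probability tending to one. On this event, $\sum_j(1-\chi(f_\theta(x_j)))\le cn/4$ for all $\theta\in\mathcal T$. If $\#A\ge cn/2$, it follows that

$$
\frac{2\sqrt n}r\sum_{j\in A}|f_\theta(x_j)|\ge\sum_{j\in A}\chi(f_\theta(x_j))\ge\frac{cn}4 .
$$

It remains to require $\kappa\le cr/8$. ∎

### 4.2. Tilted solutions

Let $\mathcal I$ be a fixed finite set of indices, and let $t_j\in[0,C]$ be finite numbers for $j\in\mathcal I$. A *tilted solution* is a minimizer $\theta^*$ of

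$$
\tfrac12\|w\|^2+C\sum_{j\notin\mathcal I}(1-\langle z_j,\theta\rangle)_+-\sum_{j\in\mathcal I}t_j\langle z_j,\theta\rangle .
$$

It is characterized by $Q\theta^*=\sum_j\alpha_j^*z_j$, where $\alpha_j^*=t_j$ on $\mathcal I$ and the implications in (2.3) hold outside $\mathcal I$. The full fit is a tilted solution with $t_j=\alpha_j$. The fit without the observations in $\mathcal I$ is a tilted solution with $t=0$.

Let $\theta^\circ,\theta^*$ be two tilted solutions for the same $\mathcal I$, and let $\Delta=\theta^\circ-\theta^*$. Subtracting their optimality conditions and taking the inner product with $\Delta$ gives

$$
\|\Delta\|_Q^2+\sum_{j\notin\mathcal I}(\alpha_j^*-\alpha_j^\circ)\langle z_j,\Delta\rangle=\sum_{j\in\mathcal I}(\alpha_j^\circ-\alpha_j^*)\langle z_j,\Delta\rangle . \tag{4.1}
$$

By (2.3), every term of the sum on the left is nonnegative. Suppose that $j\notin\mathcal I$ is $r$-free for one of the two solutions. Its margin in that solution is 1. If $\langle z_j,\Delta\rangle\ne0$, its coefficient in the other solution is then $0$ or $C$. So the $j$-th term is at least $r|\langle z_j,\Delta\rangle|$. This proves (2.5).

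**Lemma 4.1.** *A tilted solution with $\max_jt_j=O_{\mathbb P}(1)$ satisfies $|\theta^*-\hat\theta|=O_{\mathbb P}(1)$.*

*Proof.* Let $\Delta=\hat\theta-\theta^*$ and $W=\sum_{j\in\mathcal I}|t_j-\alpha_j||z_j|=O_{\mathbb P}(1)$. Let $A$ be the set of $c$-free indices of $\hat\theta$ outside $\mathcal I$. By (4.1),

$$
\|\Delta\|_Q^2+c\sum_{j\in A}|\langle z_j,\Delta\rangle|\le W|\Delta| .
$$

Lemma 2.6(1) now gives

$$
\kappa|\Delta|\le\sqrt{W|\Delta|}+\frac{W|\Delta|}{c\sqrt n}.
$$

Hence $|\Delta|\le4W/\kappa^2$ w.h.p. ∎

The case $t=0$ is Lemma 2.6(2).

**Lemma 4.2.** *Let $f^*$ be the fit without the observations in $\mathcal I$, and let $i\in\mathcal I$. Let $v$ be a real function of the observations outside $\mathcal I$. If $r_n\to0$, then $|f^*(x_i)-v|>r_n$ w.h.p.*

*Proof.* By Lemma 4.1, $\|f^*-\hat f\|_2=O_{\mathbb P}(n^{-1/2})$. So w.h.p. $\operatorname{Var}_xf^*(x)\ge c/2$. Also $\|w^*\|^2\le2n/c$ on $\Omega$, because deleting observations decreases the optimal value. These two inequalities involve only observations outside $\mathcal I$. When they hold, Assumption 2.2(2) applies conditionally to $f^*-v$, with $M=4/c^2$. ∎

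Taking $\mathcal I=\{1\}$ and $v=\pm1$ proves Lemma 2.6(3).

### 4.3. Observations close to changing status

*Proof of Lemma 2.6(4).* For the full fit, take $\theta^\circ=\hat\theta$ and $\mathcal I=\{2\}$. For the reduced fit, take $\theta^\circ=\theta'$ and $\mathcal I=\{1,2\}$. In both cases $\theta^\circ$ is a tilted solution for $\mathcal I$. Let $f^*$, with weight vector $w^*$, be the fit without the observations in $\mathcal I$. By exchangeability, it suffices to show that the events

$$
U_0=\{|u_2^\circ|\le r_n,\ \alpha_2^\circ<r_n\},\qquad U_C=\{|u_2^\circ|\le r_n,\ \alpha_2^\circ>C-r_n\}
$$

have vanishing probability.

Passing to subsequences, we may assume that $C\to\infty$ or that $C$ is bounded. In the first case $U_C$ is negligible, since $\alpha_2^\circ=O_{\mathbb P}(1)$. So we need to consider only $U_\tau$ for $\tau=0$, and for $\tau=C$ when $C$ is bounded.

Let $\theta^\tau$ be a tilted solution with $t_2=\tau$, and with $t_1=0$ if $1\in\mathcal I$. For $\tau=C$, its existence is checked below. Put $\Delta=\theta^\circ-\theta^\tau$. Lemma 4.1 gives $|\Delta|=O_{\mathbb P}(1)$. On $U_\tau$, (4.1) gives $\|\Delta\|_Q^2\le r_n|z_2||\Delta|=o_{\mathbb P}(1)$. By (2.2), $f_\Delta(x_2)=o_{\mathbb P}(1)$. Therefore

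$$
f_{\theta^\tau}(x_2)=y_2+o_{\mathbb P}(1)\qquad\text{on }U_\tau. \tag{4.2}
$$

For $\tau=0$ we may take $f_{\theta^0}=f^*$. Lemma 4.2 with $v=\pm1$ then shows that $U_0$ is negligible.

Now let $C$ be bounded. For $y\in\{-1,1\}$ and $p\in H$, let $w_y(p)$ be the weight vector of a minimizer of

$$
\tfrac12\|w\|^2+C\sum_{j\notin\mathcal I}(1-\langle z_j,\theta\rangle)_+-Cy\big(\langle w,p\rangle_H+b\big).
$$

On $\Omega$, each class carries half of $\sum_j\alpha_j\ge c^2n$. So for large $n$, both labels occur outside $\mathcal I$. The hinge term of an observation with label $-y$ shows that the objective is bounded below. The problem reduces to a finite dimensional convex quadratic program, so the minimum is attained. For $(y,p)=(y_2,\phi(x_2))$, the minimizer is $\theta^C$.

Subtracting optimality conditions as in (4.1) gives

$$
\|w_y(p)-w_y(p')\|\le C\|p-p'\| .
$$

Let $\Pi$ be the projection onto the centered ball of radius $N$ in $H$, and define

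$$
T_y(p)=\big\langle\Pi(w_y(p)-w^*),\ \Pi(p-\mu)\big\rangle_H .
$$

This function is $N(C+1)$-Lipschitz, and it depends only on the observations outside $\mathcal I$. By Assumption 2.2(3), for both values of $y$,

$$
T_y(\phi(x_2))=\bar T_y+o_{\mathbb P}(1),
$$

where $\bar T_y$ is the conditional mean given those observations.

By Lemma 4.1, neither projection is active at $(y_2,\phi(x_2))$, except on an event whose probability has an upper limit tending to zero as $N\to\infty$. Outside that event, (2.2), Lemma 4.1 and (4.2) give

$$
f^*(x_2)=y_2-\bar T_{y_2}+o_{\mathbb P}(1)\qquad\text{on }U_C .
$$

Apply Lemma 4.2 with $v=1-\bar T_1$ and with $v=-1-\bar T_{-1}$, and then let $N\to\infty$. This shows that $U_C$ is negligible. ∎

## 5. Small eigenvalues of the support vectors

We first bound the effect of regularization by a sum over individual observations.

**Lemma 5.1.** *Let $0<\eta\le1$, and let $A$ be a nonempty set such that $A\setminus j$ is regular for every $j\in A$. Then*

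$$
\operatorname{tr}(R_{A,\eta}-R_{A,0})\le\Lambda\Big(\eta\,\#A+\sum_{j\in A}\frac{\eta}{\eta+s_\eta(A\setminus j;z_j)}\Big).
$$

*Proof.* Let $Z=\sum_{j\in A}z_j\otimes z_j$, $E=Q+Z$ and $T=E^{-1/2}ZE^{-1/2}$. The operator $T$ has at most $\#A$ nonzero eigenvalues $\tau_l\in(0,1]$. Since

$$
R_{A,\eta}=E^{-1/2}(I-T+T/\eta)^{-1}E^{-1/2}
$$

and $\|E^{-1}\|_{\rm op}\le\Lambda$, we have

$$
\operatorname{tr}(R_{A,\eta}-R_{A,0})\le\Lambda\sum_l\frac{\eta}{\eta(1-\tau_l)+\tau_l}=\Lambda\sum_l(1-h_l+\eta h_l),
\qquad h_l=\frac{\tau_l}{\eta(1-\tau_l)+\tau_l}.
$$

As $h_l\in[0,1]$, the last sum is at most $\#A-\sum_lh_l+\eta\,\#A$. By the Sherman–Morrison formula,

$$
\sum_lh_l=\eta^{-1}\sum_{j\in A}\langle z_j,R_{A,\eta}z_j\rangle=\sum_{j\in A}\frac{s_\eta(A\setminus j;z_j)}{\eta+s_\eta(A\setminus j;z_j)}.\qquad∎
$$

The next lemma shows that a small regularized span forces a small leave-one-out correction. Its proof does not use Proposition 2.7.

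**Lemma 5.2.** *W.h.p., $a\langle z,\delta\rangle\le a^2s$.*

*Proof.* By (2.13), and then by (2.5) with $A=G$,

$$
a\langle z,\delta\rangle\le\tfrac12\|\bar\delta\|_Q^2+\tfrac12\|\delta\|_Q^2+\frac\varepsilon2\sum_{j\in G}|\langle z_j,\delta\rangle|\le\tfrac12a^2s+\tfrac12a\langle z,\delta\rangle.\qquad∎
$$

*Proof of Proposition 2.7.* Let $\hat G$ be the set of $\varepsilon$-free indices of the full fit. By (2.5), $\varepsilon\sum_{j\in G}|u_j|=O_{\mathbb P}(1)$. So all but $O_{\mathbb P}(\varepsilon^{-2})=o_{\mathbb P}(n)$ indices of $G$ have $|u_j|\le\varepsilon$. Lemma 2.6(4) then gives $\#(G\setminus\hat G)=o_{\mathbb P}(n)$.

Let $A=G\cap\hat G$. We use (2.8), Lemma 5.1 and the monotonicity of $s_\varepsilon$ to get

$$
\operatorname{tr}(R_{G,\varepsilon}-R_{G,0})\le\operatorname{tr}(R_{A,\varepsilon}-R_{A,0})+o_{\mathbb P}(n)
\le\Lambda\sum_{j\in\hat G}\frac{\varepsilon}{\varepsilon+s_\varepsilon(\hat G\setminus j;z_j)}+o_{\mathbb P}(n).
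$$

By exchangeability, it remains to prove that

$$
I\{1\in\hat G\}\,\frac{\varepsilon}{\varepsilon+s_\varepsilon(\hat G\setminus1;z)}=o_{\mathbb P}(1). \tag{5.1}
$$

The set $\hat G$ depends on $z$, so we compare it with $M_\varepsilon'$, which does not. Let $\mathcal E=(\hat G\setminus1)\setminus M_\varepsilon'$. Each $j\in\mathcal E$ is $\varepsilon$-free for $\hat\theta$ and has $|\langle z_j,\delta\rangle|=|u_j'|>\varepsilon$. By (2.5), $\#\mathcal E=O_{\mathbb P}(\varepsilon^{-2})$.

Evaluate (2.6) for the set $M_\varepsilon'\cup\mathcal E$ at the point $R_{M_\varepsilon',\varepsilon}z$. This gives

$$
s_\varepsilon(\hat G\setminus1;z)\ge s_\varepsilon(M_\varepsilon'\cup\mathcal E;z)\ge s_\varepsilon(M_\varepsilon';z)-\varepsilon^{-1}\sum_{j\in\mathcal E}\langle z_j,R_{M_\varepsilon',\varepsilon}z\rangle^2 .
$$

For $j\in\mathcal E$ we have $|z_j|\le1/\varepsilon$. By (2.10), the last term is at most $\Lambda^2\varepsilon^5\,\#\mathcal E=o_{\mathbb P}(1)$. By (2.12), we conclude that

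$$
s_\varepsilon(\hat G\setminus1;z)\ge s-o_{\mathbb P}(1).
$$

If $1\in\hat G$, then $a>0$ and $u_1=0$, so $\langle z,\delta\rangle=|u_1'|$. Lemma 5.2 gives $s\ge|u_1'|/a$. Since $a=O_{\mathbb P}(1)$, Lemma 2.6(3) shows that $|u_1'|/a$ exceeds any given vanishing sequence w.h.p. Choose such a sequence that is much larger than both $\varepsilon$ and the $o_{\mathbb P}(1)$ term in the last display. This proves (5.1). ∎

## Supplement: polynomial and Gaussian kernels

We use two published results about a log-concave vector $x\in\mathbb R^d$.

- **Carbery and Wright [5].** For $q\ge2$ and polynomials $p$ of degree at most $D$, we have $\|p\|_q\le K_{D,q}\|p\|_2$. If $\|p\|_2>0$, then $\mathbb P(|p(x)|\le r\|p\|_2)\le K_Dr^{1/D}$. The constants depend neither on $d$ nor on the law of $x$.
- **Klartag [12].** For $d\ge2$ and locally Lipschitz $g$, we have $\operatorname{Var}g(x)\le K_0\log d\,\|\operatorname{Cov}x\|_{\rm op}\,\mathbb E\|\nabla g(x)\|^2$, where $K_0$ is an absolute constant.

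*Proof of Proposition 2.4.* The moment bound in Assumption 2.1 follows from [5].

**Concentration.** For the Gaussian kernel, $\|\phi(x)-\phi(x')\|^2\le2\gamma\|x-x'\|^2/d$. For the polynomial kernel, put $g(t)=(k_0+t)^D$. The derivative of $\phi$ at $x$ in a unit direction $v$ has squared norm

$$
g'(\|x\|^2/d)/d+g''(\|x\|^2/d)\,(x^\top v)^2/d^2 .
$$

Its supremum over $v$ has expectation $O(1/d)$. In both cases, [12] bounds the variance in Assumption 2.2(3) by $O(\log d/d)$.

**Polynomial approximation.** We claim that there are a fixed degree and a sequence $\zeta_n\to0$ such that, for every $\theta$, some polynomial $p$ of at most that degree satisfies

$$
\|f_\theta-p\|_2\le\zeta_n\|w\|/\sqrt n . \tag{S.1}
$$

For the polynomial kernel, take $p=f_\theta$. For the Gaussian kernel, set $\xi=\sqrt{2\gamma/d}\,x$ and $V=\|\xi\|^2/2$, and use the feature map

$$
\phi(x)=e^{-V}\big(\xi^{\otimes l}/\sqrt{l!}\big)_{l\ge0}.
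$$

Fix an integer $D\ge1$ with $D+1>2q$.

The coordinates with $l>D$ define a kernel $k_>$ with $|k_>(x,x')|\le|\xi^\top\xi'|^{D+1}$. For independent $x,x'$, we have $\mathbb E(\xi^\top\xi')^2=O(1/d)$. So [5] gives $\mathbb Ek_>(x,x')^2=O(d^{-D-1})$. The operator norm of the second moment operator of these coordinates is at most its Hilbert–Schmidt norm, which is $(\mathbb Ek_>^2)^{1/2}$. Their contribution to $f_\theta$ therefore has squared $L^2$ norm $O(d^{-(D+1)/2})\|w\|^2$.

In the coordinates with $l\le D$, replace $e^{-V}$ by its Taylor polynomial of order $D$ at $\mathbb EV$. The error in $f_\theta$ is at most

$$
\|w\|\,(1+\|\xi\|^2)^{D/2}\,|V-\mathbb EV|^{D+1}.
$$

By [12], $\operatorname{Var}V=O(\log d/d)$. By [5], the squared $L^2$ norm of this error is $O((\log d/d)^{D+1})\|w\|^2$. Both errors are $o(\|w\|^2/n)$, which proves (S.1).

**Conditions (1) and (2).** If $|\theta|\le1$, then $\|p\|_2\le(1+\zeta_n)/\sqrt n$. By [5],

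$$
n\,\mathbb P(|f_\theta(x)|>t)\le\frac{16n\|p\|_4^4}{t^4}+\frac{4\zeta_n^2}{t^2}\to0 .
$$

This is Assumption 2.2(1).

If $\|w\|^2\le Mn\|f_\theta\|_2^2$, then $\|f_\theta-p\|_2\le\zeta_n\sqrt M\,\|f_\theta\|_2$. For large $n$, it follows that $\|p\|_2\ge\|f_\theta\|_2/2$, and

$$
\mathbb P\big(|f_\theta(x)|\le r\|f_\theta\|_2\big)\le\mathbb P\big(|p(x)|\le4r\|p\|_2\big)+M\zeta_n^2/r^2 .
$$

The small-ball bound of [5] now gives Assumption 2.2(2). ∎

## References

1. R. Adamczak, A. Litvak, A. Pajor and N. Tomczak-Jaegermann. Quantitative estimates of the convergence of the empirical covariance matrix in log-concave ensembles. *J. Amer. Math. Soc.* 23, 2010.
2. A. Auddy, H. Zou, K. Rahnama Rad and A. Maleki. Approximate leave-one-out cross validation for regression with $\ell_1$ regularizers. arXiv:2310.17629.
3. P. C. Bellec. Out-of-sample error estimation for M-estimators with convex penalty. arXiv:2008.11840.
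4. P. C. Bellec. Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference, I and II. arXiv:2501.02624 and arXiv:2611.21877.
5. A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* 8, 2001.
6. O. Chapelle, V. Vapnik, O. Bousquet and S. Mukherjee. Choosing multiple parameters for support vector machines. *Machine Learning* 46, 2002.
7. L. Devroye and T. Wagner. Distribution-free inequalities for the deleted and holdout error estimates. *IEEE Trans. Inform. Theory* 25, 1979.
8. N. El Karoui. On the impact of predictor geometry on the performance on high-dimensional ridge-regularized generalized robust regression estimators. *Probab. Theory Related Fields* 170, 2018.
9. T. Jaakkola and D. Haussler. Probabilistic kernel regression models. *AISTATS*, 1999.
10. T. Joachims. Estimating the generalization performance of an SVM efficiently. *ICML*, 2000.
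11. A. Kammoun and M.-S. Alouini. On the precise error analysis of support vector machines. arXiv:2003.12972.
12. B. Klartag. Logarithmic bounds for isoperimetry and slices of convex sets. *Ars Inveniendi Analytica*, 2023.
13. M. Ledoux and M. Talagrand. *Probability in Banach Spaces.* Springer, 1991.
14. H. Lin, S. Liu, A. Maleki, V. Mirrokni, C. Shang, D. P. Woodruff, H. Yang and W. Zhang. On the accuracy of approximate leave-one-out with blockwise nonsmooth regularization in high-dimensions. arXiv:2610.27502.
15. S. Mendelson. Learning without concentration. *J. ACM* 62, 2015.
16. A. Montanari, F. Ruan, Y. Sohn and J. Yan. The generalization error of max-margin linear classifiers: benign overfitting and high dimensional asymptotics in the overparametrized regime. arXiv:1911.01544.
17. M. Opper and O. Winther. Gaussian processes and SVM: mean field and leave-one-out. In *Advances in Large Margin Classifiers*, MIT Press, 2000.
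18. K. Rahnama Rad and A. Maleki. A scalable estimate of the out-of-sample prediction error via approximate leave-one-out cross-validation. *J. R. Stat. Soc. B* 82, 2020.
19. I. Sarafis, C. Diou and A. Delopoulos. Span error bound for weighted SVM with applications in hyperparameter selection. arXiv:1809.06124.
20. V. Vapnik and O. Chapelle. Bounds on error expectation for support vector machines. *Neural Computation* 12, 2000.
21. S. Wang, W. Zhou, H. Lu, A. Maleki and V. Mirrokni. Approximate leave-one-out for fast parameter tuning in high dimensions. *ICML*, 2018.
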